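# A short proof of the codegree threshold for near perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that if $n$ is large and not divisible by $k$, then every $k$-uniform hypergraph on $n$ vertices with minimum codegree at least $\lfloor n/k\rfloor$ has a matching with $\lfloor n/k\rfloor$ edges. We give a short proof that uses only counting and exchanges of edges, and quotes no other result. The extremal case of the original proof, together with the perfect matching theorem on which it rests, is replaced by one repeated move that trades three edges for four.

## 1. Introduction

A *$k$-graph* $H$ is a family of $k$-element subsets, called edges, of a vertex set $V$. A *matching* is a set of pairwise disjoint edges. We write $S+v$ for $S\cup\{v\}$, and call $v$ a *neighbour* of a $(k-1)$-set $S$ if $S+v$ is an edge. The *minimum codegree* of $H$ is the least number of neighbours of a $(k-1)$-set.

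**Theorem 1 (Han [3]).** *Let $k\ge 3$, and let $n$ be sufficiently large and not divisible by $k$. Every $k$-graph on $n$ vertices with minimum codegree at least $\lfloor n/k\rfloor$ has a matching of size $\lfloor n/k\rfloor$.*

The bound is best possible, as is shown by the $k$-sets that meet a fixed set of $\lfloor n/k\rfloor-1$ vertices.

### Previous work

Rödl, Ruciński and Szemerédi [8] conjectured Theorem 1, and used the absorbing method to prove that codegree $n/k+O(\log n)$ suffices. Han's proof combines their probabilistic absorbing lemma with a lemma that finds either an almost perfect matching or a large independent set.

The longest part of Han's proof is the *extremal case*, in which there is a large independent set. There he splits the vertices into three classes and estimates their sizes. He then builds three preliminary matchings to cover the atypical vertices and balance the classes. Finally he verifies the degree conditions of Pikhurko's theorem [7] on perfect matchings in $k$-partite $k$-graphs, which supplies a fourth matching.

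I know of no simpler proof in the literature. The $k$-partite analogues of Lu, Wang and Yu [6] and of Han, Zang and Zhao [4] follow the same approach. Chang, Ge, Han and Wang [2] treat other degree conditions and quote Han's theorem for the codegree case.

### What is new

The new ingredient is Lemma 2, which replaces the whole extremal case. The large independent set arises inside a matching that is already only $O(\log n)$ edges short. Han keeps the independent set and constructs a new matching from scratch. We keep the matching as well, and add the missing edges one at a time by local exchanges.

These exchanges treat all leftover vertices alike, so there is no step to cover atypical vertices and no balancing step. Pikhurko's theorem is not needed, and neither is any substitute such as Hall's theorem. The small constants that measure closeness to the extremal example also disappear.

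The overall alternative, to absorb or to find a large independent set, is Han's. Lemmas 3 and 4 are versions of known arguments, and we prove them in full.

- Lemma 3 is a sharper form of [3, Lemma 1.7]. It rests on an edge-splitting argument of Kühn and Osthus [5], also used in [8].
- Lemma 4 uses the absorbers of [8], chosen greedily instead of at random.

The device of counting vertices that are neighbours of many members of a fixed family of disjoint $(k-1)$-sets appears in [3] and in the work of Bowtell and Mycroft [1].

**Standing assumptions.** From now on $k\ge3$, and $H$ is a $k$-graph on a set $V$ of $n$ vertices, where $k\nmid n$. We put $d=\lfloor n/k\rfloor$, so that $n\ge kd+1$, and assume that every $(k-1)$-set has at least $d$ neighbours.

## 2. The exchange lemma

Consider a matching $F=\{S_a+a: a\in A\}$ with one marked vertex $a$ in each edge. We call $F$ *centred* if the set $C=\bigcup_{a\in A}S_a$ of its unmarked vertices contains no edge of $H$.

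**Lemma 2.** *If a centred matching $F$ leaves exactly $s$ vertices uncovered and $2s^2<|F|$, then $H$ has a matching of size $d$.*

*Proof.* Let $Y$ be the set of the $s$ uncovered vertices, and let $j=d-|A|$. We may assume that $j\ge1$. Then $s=n-k|A|\ge kj+1$, so
$$3j<s\qquad\text{and}\qquad (k+1)s\le s^2<d. \tag{1}$$
A $(k-1)$-subset of $C$ has at least $|A|+j$ neighbours, all of them in $A\cup Y$. Therefore:

$(*)$ *Every $(k-1)$-subset of $C$ has at least $j$ neighbours in $Y$ and at most $s$ non-neighbours in $A$.*

Call $y\in Y$ *rich* if it is a neighbour of more than $2s$ of the sets $S_a$. At most $2s^2<|A|$ of these sets have a neighbour in $Y$ that is not rich. So for some $S_a$ all neighbours in $Y$ are rich, and by $(*)$ there are at least $j$ rich vertices. *Reserve* $j$ of them.

Starting from $F$, we perform $j$ rounds. Each round will remove three edges of $F$, insert four edges, and cover exactly one reserved vertex. The final matching then has size $|A|+j=d$. During this process, call an edge of $F$ *intact* if it has not been removed. Call a vertex *free* if it is currently uncovered and is not reserved.

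By (1), fewer than $s$ edges are ever removed, so at most $s+ks<d$ vertices lie outside the intact edges. Hence any set $S$ of $k-1$ free vertices has a neighbour $v$ in some intact edge $e$. To *exchange* $S$ is to replace $e$ by $S+v$. This covers $S$ and frees the $k-1$ vertices of $e\setminus\{v\}$, at least $k-2$ of which lie in $C$.

Suppose that a round begins with $i\ge1$ reserved vertices still uncovered, and let $y$ be one of them. The current matching has size $d-i$, so the number of free vertices is
$$n-k(d-i)-i\ \ge\ (k-1)i+1\ \ge\ k.$$
An exchange does not alter this number. The round has three steps.

1. Exchange any $k-1$ free vertices. Since $k\ge3$, this frees a vertex $c\in C$.
2. Exchange any $k-1$ free vertices other than $c$. This frees at least $k-2$ more vertices of $C$, so there is now a set $T\subseteq C$ of $k-1$ free vertices.
3. As $y$ is rich, $S_a+y$ is an edge for more than $2s$ vertices $a\in A$. By $(*)$, at most $s$ of these are non-neighbours of $T$, and fewer than $s$ belong to removed edges. Choose one that is of neither kind, and replace the intact edge $S_a+a$ by the two disjoint edges $S_a+y$ and $T+a$.

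The round removes three edges of $F$, inserts four edges, and covers $y$ and no other reserved vertex, as required. ∎

## 3. Finding a centred matching

For $X\subseteq V$, let $H-X$ be the $k$-graph on $V\setminus X$ formed by the edges that avoid $X$.

**Lemma 3.** *Let $M$ be a maximum matching of $H-X$. If $|M|\le d$ and $M$ leaves at least $2k^2$ vertices of $H-X$ uncovered, then $H$ has a centred matching of size at least $d-2|X|$.*

*Proof.* Choose disjoint $(k-1)$-sets $T_1,\dots,T_{2k}$ of uncovered vertices of $H-X$. Since $M$ is maximum, it covers every neighbour of each $T_i$ outside $X$.

For $e\in M$, let $G_e$ be the bipartite graph that joins each $T_i$ to its neighbours in $e$. It has no two disjoint edges, since otherwise we could replace $e$ by two disjoint edges $T_i+v$ and $T_{i'}+v'$. So the edges of $G_e$ form a star, and there are at most $2k$ of them.

Let $F$ consist of those $e\in M$ for which $G_e$ has more than $k$ edges. Then
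$$2k(d-|X|)\ \le\ \sum_{e\in M}|E(G_e)|\ \le\ k|M|+k|F|\ \le\ kd+k|F|,$$
so $|F|\ge d-2|X|$. For $e\in F$, the centre of the star must be a vertex $a\in e$, because each $T_i$ has at most $k$ neighbours in $e$. Mark $a$ and write $e=S_a+a$.

Suppose that an edge $f$ of $H$ lies in the union of the sets $S_a$. It meets at most $k$ of them, and every marked vertex is a neighbour of more than $k$ of the $T_i$. So we can replace each edge $S_a+a$ that meets $f$ by an edge $T_i+a$, using a different $T_i$ each time. Adding $f$ then gives a larger matching of $H-X$, a contradiction. Thus $F$ is centred. ∎

## 4. Absorbers

An edge $f$ *absorbs* a $(k+1)$-set $U$ if $f\cap U=\emptyset$ and $f\cup U$ contains two disjoint edges.

**Lemma 4.** *For large $n$ there are vertex-disjoint matchings $P_1,\dots,P_{2k}$, each of size at most $3k^4\ln n$, such that every $(k+1)$-set is absorbed by some edge of each $P_i$.*

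*Proof.* We choose the edges one at a time. Let $Z$ be the set of vertices used so far. It will always have size at most $6k^6\ln n$.

Write a given $(k+1)$-set as $U=S+x+y$, where $|S|=k-1$. Choose a sequence of $k$ distinct vertices outside $Z\cup U$ as follows. Take any $k-3$ vertices, and then one more, so that the resulting $(k-2)$-set $R$ makes $R+x+y$ an edge. Next take a neighbour $v$ of $S$, and finally a neighbour $w$ of $R+v$. The edge $R+v+w$ absorbs $U$, because $S+v$ and $R+x+y$ are disjoint edges.

With $b=|Z|+2k$, the number of such sequences is at least
$$(n-b)^{k-3}(d-b)^3\ \ge\ \frac{n^k}{2k^3}. \tag{2}$$
There are $n^k$ sequences of $k$ vertices in all. By averaging, for any nonempty family of $(k+1)$-sets, some edge avoiding $Z$ absorbs at least a fraction $1/(2k^3)$ of the family.

To build $P_i$, repeatedly add such an edge for the family of sets that $P_i$ does not yet absorb. After $t$ steps fewer than $n^{k+1}e^{-t/(2k^3)}$ sets remain. So $\lceil 2k^3(k+1)\ln n\rceil\le 3k^4\ln n$ steps suffice. ∎

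## 5. Proof of Theorem 1

Take $P_1,\dots,P_{2k}$ from Lemma 4, and let $X$ be the set of vertices they cover, so that $|X|=O(\log n)$. Let $M$ be a maximum matching of $H-X$. We may assume that $|M|<d$.

Suppose that $M$ leaves at least $2k^2$ vertices of $H-X$ uncovered. Lemma 3 gives a centred matching $F$ with $|F|\ge d-2|X|$. The number of vertices that $F$ leaves uncovered is
$$s=n-k|F|<k+2k|X|=O(\log n).$$
For large $n$ we have $2s^2<|F|$, and Lemma 2 gives a matching of size $d$.

Otherwise the matching $M\cup P_1\cup\dots\cup P_{2k}$ leaves fewer than $2k^2$ vertices uncovered, so it has more than $d-2k$ edges. While it has fewer than $d$ edges, there is an uncovered $(k+1)$-set $U$. At the $i$th such step, take an edge $f\in P_i$ that absorbs $U$, and replace it by two disjoint edges inside $f\cup U$. After fewer than $2k$ steps the matching has size $d$. ∎

## 6. Remarks

**The size of $n$.** The proof works whenever $n>k$ and $n\ge1000k^{15}\ln^2n$, so the threshold for $n$ is polynomial in $k$. Indeed, we used that $n$ is large only twice. Inequality (2) holds once $n\ge 2k^2(b+1)$, and $b+1\le 7k^6\ln n$. The inequality $2s^2<|F|$ follows from $s\le13k^7\ln n$ and $|F|\ge n/(2k)$.

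**Smaller matchings.** As in [3], Theorem 1 implies that for large $n$, whether or not $k$ divides $n$, minimum codegree $m<n/k$ forces a matching of size $m$. Choose $t\ge0$ with $1\le n-km-(k-1)t\le k-1$. Add $t$ new vertices, and add as edges all $k$-sets that contain a new vertex. The new $k$-graph has minimum codegree at least $m+t=\lfloor (n+t)/k\rfloor$, and $k\nmid n+t$. It therefore has a matching of size $m+t$, and at most $t$ edges of this matching contain a new vertex.
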